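\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCq}{\mathcal{C}^{(q)}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cFq}{\mathcal{F}^{(q)}}
\newcommand{\Lq}{L^{(q)}}
\newcommand{\Jq}{J^{(q)}}
\newcommand{\Uopp}{U_{opp}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title[An explicit series for the $q$-creation operators]
{An explicit series for the Fock space \\ representation of the
$q$-commutation relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kennedy and Nica that, for
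$-1<q<1$, the $\mathrm{C}^*$-algebra of the $q$-creation operators embeds
unitarily into the extended Cuntz algebra, and is therefore exact. After
conjugation by their unitary, each $q$-creation operator is the sum of an
explicit series of polynomials in the free creation operators and their
adjoints. The $n$-th term solves a linear matrix equation, which shows that
its norm is of order $|q|^n$.
\end{abstract}

\subjclass[2020]{Primary 46L05; Secondary 46L10, 46L54}

\maketitle

\section{Introduction}

The $q$-commutation relations
\[
a_i^*a_j=\delta_{ij}I+q\,a_ja_i^*,\quad 1\leq i,j\leq d,
\]
interpolate between the fermionic relations at $q=-1$ and the bosonic ones
at $q=1$. Bo\.zejko and Speicher \cite{BS} realized them by creation
operators on a deformed Fock space.

Fix an integer $d\geq2$ and an orthonormal basis $\xi_1,\ldots,\xi_d$ of
$\bC^d$. Let $\cF=\oplus_{n=0}^\infty\cF_n$ be the full Fock space, with
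$\cF_0=\bC\Omega$ and $\cF_n=(\bC^d)^{\otimes n}$. It carries the left and
right creation operators $L_ix=\xi_i\otimes x$ and $R_ix=x\otimes\xi_i$,
which are isometries. The left ones generate the extended Cuntz algebra
\[
\cC:=C^*(L_1,\ldots,L_d)\subseteq B(\cF).
\]
For $q\in(-1,1)$, a change of inner product on each $\cF_n$ (see Subsection
\ref{sub:fock}) produces the deformed space
$\cFq=\oplus_{n=0}^\infty\cFq_n$. The maps $x\mapsto\xi_i\otimes x$ define
bounded operators $\Lq_i$ there, and we put
\[
\cCq:=C^*(\Lq_1,\ldots,\Lq_d)\subseteq B(\cFq).
\]

J{\o}rgensen, Schmitt and Werner \cite{JSW} proved that $\cCq\cong\cC$ when
$|q|<\sqrt2-1$. Dykema and Nica \cite{DN} found a unitary $U:\cFq\to\cF$
with $U\cCq U^*\supseteq\cC$ for all $q\in(-1,1)$, and with equality for
$|q|<0.44$. Kennedy and Nica \cite{KN} then obtained an inclusion in the
other direction by using the mirror image of $U$.

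\begin{defn}\label{def:Uopp}
Let $J\in B(\cF)$ and $\Jq\in B(\cFq)$ be the unitary involutions that fix
$\Omega$ and send $\eta_1\otimes\cdots\otimes\eta_n$ to
$\eta_n\otimes\cdots\otimes\eta_1$. Set $\Uopp:=JU\Jq$.
\end{defn}

Our aim is a simpler proof of their theorem, and with it of its corollary.

\begin{thm}[Kennedy--Nica]\label{thm:main}
If $-1<q<1$, then $\Uopp\cCq\Uopp^*\subseteq\cC$.
\end{thm}

\begin{cor}[Kennedy--Nica]\label{cor:exact}
If $-1<q<1$, then $\cCq$ is exact.
\end{cor}

Kuzmin \cite{K} has since shown, by means of classification theory, that
$\cCq\cong\cC$ for all $q\in(-1,1)$. His argument takes Theorem
\ref{thm:main} as an input.

The proof in \cite{KN} introduces an algebra of band-limited operators and
an ideal of summable ones, and establishes a bicommutant-type theorem modulo
that ideal. The hypothesis of that theorem is then checked by a chain of
commutator estimates, which rests on Pedersen's inequality for
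$\|[A^{1/2},B]\|$.

We replace these steps by one identity. Let $T_n:\cF_n\to\cF_{n+1}$ be the
$n$-th block of $\Uopp\Lq_i\Uopp^*$. We show that the increment
$X_n=T_n-T_{n-1}\otimes I$ satisfies
\begin{equation}\label{eqn:intro}
D_{n+1}X_n+X_nD_n=q^nR_i,
\end{equation}
where $D_1,D_2,\ldots$ are positive matrices that are uniformly bounded away
from zero. Hence $\|X_n\|=O(|q|^n)$, and adding up the increments exhibits
$\Uopp\Lq_i\Uopp^*$ as an element of $\cC$.

The new ingredient is Equation (\ref{eqn:intro}). The lower bound for $D_n$
is due to Dykema and Nica and is also needed in \cite{KN}; we include its
short proof. The device of adding up increments appears in
\cite[Section 5]{DN} and \cite[Lemma 3.4]{KN}. Equations of the form
$AX+XB=C$, known as Sylvester equations, are a standard tool in the
perturbation theory of square roots and polar decompositions (see e.g.
\cite{B}, \cite{L}). Our proof of Theorem \ref{thm:main} assumes only the
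construction of the Fock representation.

Section \ref{sec:background} collects the background, including the lower
bound. Equation (\ref{eqn:intro}) is proved and solved in Section
\ref{sec:equation}, and Theorem \ref{thm:main} and its consequences are
deduced in Section \ref{sec:series}.

\section{Background}\label{sec:background}

\subsection{The $q$-deformed Fock space}\label{sub:fock}

We have $\cFq_0=\cF_0$, while for $n\geq1$ the space $\cFq_n$ is
$(\bC^d)^{\otimes n}$ with the inner product
\[
\langle\eta_1\otimes\cdots\otimes\eta_n,
\zeta_1\otimes\cdots\otimes\zeta_n\rangle_q
=\sum_{\sigma\in S_n}q^{\inv(\sigma)}
\prod_{k=1}^n\langle\eta_k,\zeta_{\sigma(k)}\rangle,
\]
where $\inv(\sigma)$ counts the inversions of $\sigma$. Conjugating $\sigma$
by the order-reversing permutation preserves this count, which is why $\Jq$
is unitary. By \cite{BS}, the inner product is positive definite, and the
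$\Lq_j$ are bounded, with $(\Lq_j)^*\Omega=0$ and
\begin{equation}\label{eqn:annihilation}
(\Lq_j)^*(\eta_1\otimes\cdots\otimes\eta_n)
=\sum_{m=1}^nq^{m-1}\langle\eta_m,\xi_j\rangle\,
\eta_1\otimes\cdots\otimes\widehat{\eta_m}\otimes\cdots\otimes\eta_n.
\end{equation}
The hat marks an omitted factor.

We regard $\cF_n$ and $\cFq_n$ as one finite-dimensional vector space with
two inner products. On this space $\Lq_i$ and $L_i$ are the same linear map.
\emph{All norms below are taken in the non-deformed inner product.} We use
the conventions $\Omega\otimes x=x\otimes\Omega=x$ and $0^0=1$.

\subsection{The two unitary operators}

Let $M_n$ be the restriction of the positive operator
$\sum_{j=1}^d\Lq_j(\Lq_j)^*$ to $\cFq_n$. The unitary of \cite{DN} is
$U=\oplus_{n=0}^\infty U_n$, where $U_n:\cFq_n\to\cF_n$ is given by
\begin{equation}\label{eqn:U}
U_0\Omega=\Omega,\qquad U_n=(I\otimes U_{n-1})M_n^{1/2},\quad n\geq1.
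\end{equation}
Let us recall why $U_n$ is unitary. Write $\langle\cdot,\cdot\rangle'$ for
the inner product of $\bC^d\otimes\cFq_{n-1}$. Since
$M_nx=\sum_j\xi_j\otimes(\Lq_j)^*x$, testing against $y=\xi_j\otimes z$ shows
that $\langle M_nx,y\rangle'=\langle x,y\rangle_q$ for all $x,y$. Thus $M_n$
is invertible for $n\geq1$, and if $U_{n-1}$ is unitary then
\[
\|U_nx\|^2=\langle M_n^{1/2}x,M_n^{1/2}x\rangle'
=\langle M_n^{-1/2}x,M_n^{1/2}x\rangle_q=\langle x,x\rangle_q.
\]

Now reverse the order of the tensors. The operator $N_n:=\Jq M_n\Jq$ is
positive on $\cFq_n$. We have $N_0=0$ and, by Equation
(\ref{eqn:annihilation}),
\begin{equation}\label{eqn:N}
N_n(\eta_1\otimes\cdots\otimes\eta_n)
=\sum_{m=1}^nq^{n-m}\,
\eta_1\otimes\cdots\otimes\widehat{\eta_m}\otimes\cdots\otimes\eta_n
\otimes\eta_m.
\end{equation}
Write $\Uopp=\oplus_{n=0}^\infty W_n$. Equation (\ref{eqn:U}) becomes
$W_n=(W_{n-1}\otimes I)N_n^{1/2}$. Since $W_n:\cFq_n\to\cF_n$ is unitary,
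\[
D_n:=W_nN_n^{1/2}W_n^{-1}
\]
is a positive operator on the non-deformed space $\cF_n$. We have $D_0=0$
and
\begin{equation}\label{eqn:W}
W_{n-1}\otimes I=W_nN_n^{-1/2}=D_n^{-1}W_n,\quad n\geq1.
\end{equation}

\subsection{A lower bound}

The next lemma and the factorization that proves it are from
\cite[Lemma 4.1]{DN}, which in turn follows Zagier \cite{Z}.

\begin{lem}\label{lem:gap}
There is a constant $K>0$, depending only on $q$, such that
$D_n\geq K^{-1}I$ for all $n\geq1$.
\end{lem}

\begin{proof}
Let $n\geq1$. Let $Z$ be the unitary on $\cF_{n+1}$ that moves the first
tensor factor to the end, and let $F$ be the one that exchanges the last two
factors. Separating either the first or the last term of the sum in Equation
(\ref{eqn:N}) gives
\begin{equation}\label{eqn:split}
N_{n+1}=I\otimes N_n+q^nZ=I+qF(N_n\otimes I).
\end{equation}
As $(N_n\otimes I)Z=Z(I\otimes N_n)$, it follows that
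\begin{align*}
N_{n+1}(I-q^nZ)
&=(I\otimes N_n+q^nZ)-q^n\bigl(Z+qFZ(I\otimes N_n)\bigr)\\
&=(I-q^{n+1}FZ)(I\otimes N_n).
\end{align*}
Hence
$\|N_{n+1}^{-1}\|\leq(1+|q|^n)(1-|q|^{n+1})^{-1}\|N_n^{-1}\|$. Starting from
$N_1=I$, we get
\[
\|N_n^{-1}\|\leq K^2:=\prod_{k=1}^\infty\frac{1+|q|^k}{1-|q|^{k+1}}<\infty.
\]
The positive operator $D_n^2$ is similar to $N_n$, so its eigenvalues are at
least $K^{-2}$.
\end{proof}

\section{An equation for the increments}\label{sec:equation}

Fix $1\leq i\leq d$. The restriction of $\Uopp\Lq_i\Uopp^*$ to $\cF_n$ is
\[
T_n:=W_{n+1}L_iW_n^{-1}:\cF_n\to\cF_{n+1}.
\]
Define the \emph{increments} $X_n:\cF_n\to\cF_{n+1}$ by
\[
X_0:=T_0,\qquad X_n:=T_n-T_{n-1}\otimes I,\quad n\geq1.
\]

\begin{prop}\label{prop:equation}
For every $n\geq0$,
\[
D_{n+1}X_n+X_nD_n=q^nR_i|_{\cF_n}.
\]
\end{prop}

\begin{proof}
For $n\geq1$ we have $L_i|_{\cF_{n-1}}\otimes I=L_i|_{\cF_n}$, so Equation
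(\ref{eqn:W}) gives
\[
T_{n-1}\otimes I=(W_n\otimes I)L_i(W_{n-1}\otimes I)^{-1}
=D_{n+1}^{-1}T_nD_n.
\]
Thus $X_n=T_n-D_{n+1}^{-1}T_nD_n$. The first equality in (\ref{eqn:split}),
applied to $\xi_i\otimes x$, says that $N_{n+1}L_i-L_iN_n=q^nR_i$ on
$\cF_n$. Both formulas also hold for $n=0$, because $D_0=N_0=0$ and $N_1=I$.
Using Equation (\ref{eqn:W}) once more, we obtain
\begin{align*}
D_{n+1}X_n+X_nD_n
&=D_{n+1}^{-1}\bigl(D_{n+1}^2T_n-T_nD_n^2\bigr)\\
&=D_{n+1}^{-1}W_{n+1}\bigl(N_{n+1}L_i-L_iN_n\bigr)W_n^{-1}\\
&=q^n(W_n\otimes I)R_iW_n^{-1}\\
&=q^nR_i.\qedhere
\end{align*}
\end{proof}

The classical integral formula for a Sylvester equation (see
\cite[Section VII.2]{B}) now determines $X_n$.

\begin{cor}\label{cor:integral}
For every $n\geq0$,
\[
X_n=q^n\int_0^\infty e^{-tD_{n+1}}R_i\,e^{-tD_n}\,dt,
\qquad\text{and}\qquad\|X_n\|\leq K|q|^n.
\]
\end{cor}

\begin{proof}
By Proposition \ref{prop:equation}, the derivative of
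$t\mapsto e^{-tD_{n+1}}X_ne^{-tD_n}$ is $-q^ne^{-tD_{n+1}}R_ie^{-tD_n}$. For
$t\geq0$ we have $\|e^{-tD_n}\|\leq1$ by positivity, and
$\|e^{-tD_{n+1}}\|\leq e^{-t/K}$ by Lemma \ref{lem:gap}. Integrating over
$[0,\infty)$ gives both assertions.
\end{proof}

\section{Construction of the series}\label{sec:series}

For a word $\alpha=(j_1,\ldots,j_n)$ in the letters $1,\ldots,d$, put
$|\alpha|=n$, $L_\alpha=L_{j_1}\cdots L_{j_n}$ and
$\xi_\alpha=L_\alpha\Omega$. The empty word gives $L_\emptyset=I$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $i$ as in Section \ref{sec:equation}, and consider the finite sums
\[
A_n:=\sum_{|\alpha|=n+1,\ |\beta|=n}
\langle X_n\xi_\beta,\xi_\alpha\rangle\,L_\alpha L_\beta^*\ \in\ \cC,
\quad n\geq0.
\]
On $\cF_m$, the operator $A_n$ is zero if $m<n$, and equals
$X_n\otimes I_{\cF_{m-n}}$ if $m\geq n$. These blocks have mutually
orthogonal ranges, so $\|A_n\|=\|X_n\|\leq K|q|^n$ by Corollary
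\ref{cor:integral}. Therefore $\sum_nA_n$ converges in norm to an element of
$\cC$. Its restriction to $\cF_m$ is the telescoping sum
$\sum_{n=0}^mX_n\otimes I_{\cF_{m-n}}=T_m$. Consequently
\begin{equation}\label{eqn:series}
\Uopp\Lq_i\Uopp^*=\sum_{n=0}^\infty A_n\ \in\ \cC.
\end{equation}
The operators $\Lq_1,\ldots,\Lq_d$ generate $\cCq$, so the theorem follows.
\end{proof}

Exactness is deduced as in \cite{KN}.

\begin{proof}[Proof of Corollary \ref{cor:exact}]
The algebra $\cC$ contains the compact operators, and the quotient is the
nuclear algebra $\mathcal{O}_d$. Hence $\cC$ is nuclear, and all of its
$\mathrm{C}^*$-subalgebras are exact (see \cite{BO}). By Theorem
\ref{thm:main}, one of them is isomorphic to $\cCq$.
\end{proof}

\begin{rem}
The terms of the series (\ref{eqn:series}) are of order exactly $|q|^n$,
whereas the estimates in \cite{KN} decay like $|q|^{n/2}$. Indeed,
$\|D_n\|^2$ is the spectral radius of $N_n$, which is at most $(1-|q|)^{-1}$
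by Equation (\ref{eqn:N}). Taking norms in Proposition \ref{prop:equation}
then gives the lower bound in
\[
\tfrac12\sqrt{1-|q|}\;|q|^n\leq\|A_n\|\leq K|q|^n,\quad n\geq0.
\]
\end{rem}

\begin{rem}
We also recover the application in \cite[Section 5]{KN} to the $q$-Gaussian
von Neumann algebra, which is generated by the operators
$\Lq_i+(\Lq_i)^*$. These operators generate a weakly dense
$\mathrm{C}^*$-subalgebra that lies in $\cCq$ and is therefore exact. A von
Neumann algebra with a weakly dense exact $\mathrm{C}^*$-subalgebra is
weakly exact \cite[Theorem 14.1.2]{BO}. So the $q$-Gaussian von Neumann
algebra is weakly exact whenever $-1<q<1$.
\end{rem}

\end{document}
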